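\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=red]{hyperref}

\title[Lagrangian vanishing cycles]{A short proof of the triviality of\\ Lagrangian vanishing cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\delbar}{\overline{\partial}}
\newcommand{\defin}[1]{\textbf{#1}}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

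\begin{document}

\begin{abstract}
Gironella, Niederkrüger and Toussaint extended Novikov's theorem on vanishing cycles to strong symplectic foliations of any dimension and codimension. We give a short proof of their theorem, which needs neither a foliated Gromov compactness theorem nor generic almost complex structures. Holomorphic discs are normalized by a center of mass condition, a length--area estimate shows that they form a compact set, and a finite-dimensional perturbation turns this set into a cobordism. The argument also dispenses with the collar and coorientability assumptions of the original statement.
\end{abstract}

\maketitle

\section{Introduction}

Novikov \cite{Nov} proved that a taut foliation of a closed $3$-manifold has no non-trivial vanishing cycle. In higher dimensions tautness is a flexible condition, by work of Meigniez \cite{Mei}, and rigidity has to be sought in a smaller class of foliations.

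\subsection{Strong symplectic foliations and their vanishing cycles}

Let $\cF$ be a foliation of rank $2n$ and codimension $q$ on a manifold $M$, with a leafwise symplectic form $\omega$. It is called \defin{strong} if $\omega$ extends to a $2$-form $\Omega$ on $M$ such that
\begin{equation}\label{eq:strong}
  d\Omega(X_1,X_2,\cdot)=0\qquad\text{for all } X_1,X_2\in T\cF .
\end{equation}
Venugopalan \cite{Ven} showed that such foliations can still have non-trivial vanishing cycles in the classical sense. Gironella, Niederkrüger and Toussaint \cite{GNT} recovered Novikov's theorem by replacing circles with Lagrangians. Their \emph{Lagrangian vanishing cycles} are embeddings $\iota\colon\D\times S\to M$, where $\D$ is the closed unit disc, such that the circle $\S^1_r$ of radius $r\in(0,1]$ gives a Lagrangian $L_r=\iota(\S^1_r\times S)$ in a leaf $F_r$. The remaining conditions are listed in Definition~\ref{def:lvc}. We reprove the main theorem of \cite{GNT} in the following form.

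\begin{theorem}\label{thm:main}
Let $\iota\colon \D\times S\to M$ be a Lagrangian vanishing cycle of a strong symplectic foliation, of any codimension, on a closed manifold. Then:
\begin{enumerate}[label=\textup{(\alph*)}]
\item for every $x\in S$, the circle $\iota(\S^1_1\times\{x\})$ bounds an immersed disc of positive $\omega$-area in $F_1$;
\item $[L_1]=0$ in $H_n(F_1;\Z_2)$, and also in $H_n(F_1;\Z)$ if $S$ is spin;
\item if $n=2$, the inclusion of the torus $L_1$ in $F_1$ is homotopic to a map that factors through a circle.
\end{enumerate}
\end{theorem}

The circle in (a) carries no preferred orientation, and spin means $w_1=w_2=0$. Stably parallelizable manifolds are spin, so the theorem says in particular that $\iota$ is \emph{trivial} in the sense of \cite{GNT}. There, (c) and the integral part of (b) are stated for coorientable $\cF$ and stably parallelizable $S$.

\subsection{The proof and its relation to earlier work}

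The strategy is that of \cite{GNT}, and descends from \cite{Gro,Nie}: one follows a Bishop family of holomorphic discs from the core of the vanishing cycle to its boundary. From \cite{GNT} we also take the use of Reeb stability near a disc, the area formula and the computation at the Bishop discs. All three are proved below. Leafwise holomorphic curves were studied before in \cite{Alb,dPP}.

The simplifications are the following.

\emph{Compactness.} The proof in \cite{GNT} invokes a leafwise Gromov compactness theorem, whose detailed proof is deferred to another paper, and then excludes the possible bubble trees. We prove a gradient bound directly. If energy concentrates at a point, we cut the disc along a short curve around that point and cap off \emph{in the leaf of the disc itself}. Areas in that leaf are integer multiples of the area of the disc, so all the energy has concentrated, and this contradicts a center of mass condition. No singularity has to be removed, and we never need to know in which leaf a bubble lies.

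\emph{Transversality.} Theorem~\ref{thm:main} is topological, so the discs that finally fill $L_1$ need not be holomorphic. We fix one almost complex structure, prove compactness, and only then perturb the equation, in finitely many directions. Sard's theorem thus replaces the universal moduli space of domain-dependent almost complex structures. Starting at a small positive radius also avoids adding constant discs to the moduli space.

\emph{Charts.} A leafwise disc near a given one is described by one real parameter and a leafwise vector field. This makes the general submanifold theorem for leafwise maps of \cite{GNT} unnecessary here.

The tools behind these steps are classical. That curves of least area do not bubble, and the use of inhomogeneous terms, go back to Gromov \cite{Gro}. The short curve comes from the Courant--Lebesgue lemma \cite{Cou}, and the normalization is in the manner of Hersch \cite{Her}. Finite-dimensional reduction near a compact zero set is the usual way to construct Euler classes of Fredholm sections; see for instance \cite{LT}.

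\section{The vanishing cycle and its truncation}\label{sec:cycle}

From now on $M$ is closed and $(\cF,\omega)$ is strong.

\begin{definition}[\cite{GNT}]\label{def:lvc}
Let $S$ be a closed connected $(n-1)$-manifold. An embedding $\iota\colon\D\times S\to M$ with image $\cC$ is a \defin{Lagrangian vanishing cycle} if the following hold.
\begin{enumerate}[label=\textup{(V\arabic*)}]
\item For $0<r\le1$, the manifold $L_r=\iota(\S^1_r\times S)$ is Lagrangian in a leaf $F_r$, and $T\cC\cap T\cF=TL_r$ along $L_r$.
\item\label{V2} Some neighborhood of the \defin{core} $\iota(\{0\}\times S)$ contains a submanifold $W\times\R$, with $W=\D_\epsilon\times T^*_\epsilon S$, whose slices $W\times\{t\}$ lie in leaves and carry the form $i\,d\zeta\wedge d\bar\zeta+d\lambda_{\mathrm{can}}$. This neighborhood meets $\cC$ in $\{(\zeta,x,|\zeta|^2) : \zeta\in\D_\epsilon,\ x\in S\}$, and the core corresponds to $\zeta=0$.
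\item\label{V3} For $0<r<1$, the form $\omega$ vanishes on $\pi_2(F_r)$.
\item\label{V4} For $0<r<1$, the kernel of $\pi_1(L_r)\to\pi_1(F_r)$ is trivial or generated by the circle $\iota(\S^1_r\times\{x\})$.
\end{enumerate}
\end{definition}

\begin{remark}
For $q>1$ it is also assumed in \cite{GNT} that $\cC$ extends beyond $L_1$ as a foliated submanifold. We will not need this. Strongness is phrased there as the vanishing in $H^2(\cF;(TM/T\cF)^*)$ of the class of $(X_1,X_2)\mapsto d\Omega_0(X_1,X_2,\cdot)$, where $\Omega_0$ is any extension of $\omega$. To obtain \eqref{eq:strong}, take a primitive $\eta$ of this cocycle and subtract from $\Omega_0$ a $2$-form whose contraction with each $X\in T\cF$ is $\eta(X)$.
\end{remark}

Choose an $\omega$-compatible complex structure $J$ on $T\cF$. After shrinking $\epsilon$ we may take $J=i\oplus J_0$ on $W\times[0,\epsilon^2]$, for a fixed compatible $J_0$ on $T^*S$. Extend $\omega(\cdot,J\cdot)$ to a Riemannian metric on $M$.

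For small $r_0>0$ we have $L_{r_0}=\{|\zeta|=\rho\}\times S\times\{\rho^2\}$ in the model \ref{V2}, and $\rho\to0$ as $r_0\to0$. Fix such an $r_0$; how small it must be is specified in Lemma~\ref{lem:bishop}. The coordinates $(\zeta/\rho,x)$ identify $L_{r_0}$ with $L=\S^1\times S$. Putting $I=[r_0,1]$ and following the radial lines of $\iota$, we get
\[
  P:=\bigcup_{r\in I}L_r\cong I\times L .
\]
Let $\theta\colon P\to\S^1\subset\C$ be the projection, and extend it to a smooth function $\theta\colon M\to\C$. Let $\gamma\in\pi_1(L)$ be the class of the factor $\S^1$. It is central, and it agrees up to inversion with the class in \ref{V4}, since both generate the kernel of $\pi_1(P)\to\pi_1(\cC)$.

The spaces $TL_r$ form a subbundle $\Lambda\subset T\cF|_P$. Choose a connection on the vector bundle $T\cF\to M$ whose restriction to $P$ preserves $\Lambda$. We write $\exp$ for its leafwise exponential map. Every $L_r$ with $r\in I$ is then totally geodesic in its leaf.

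\section{Analytical preliminaries}

\subsection{Results from the non-foliated theory}

We quote four standard facts. A \defin{bundle pair} is a complex vector bundle of rank $n$ over $\D$ with a totally real subbundle of rank $n$ over $\partial\D$. Fix $p>2$.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} \emph{Elliptic estimates} \cite[Theorems B.4.1 and B.4.2]{MS}. Let $J_k\to J_\infty$ be a $C^\infty_{\mathrm{loc}}$-convergent sequence of almost complex structures on $\R^{2n}$, with $\R^n$ totally real for all of them and for the limit. Let $O$ be open in the closed upper half-plane, and let $u_k\colon(O,O\cap\R)\to(\R^{2n},\R^n)$ be $J_k$-holomorphic of class $W^{1,p}_{\mathrm{loc}}$. Then the $u_k$ are smooth, and if they are $C^1$-bounded, a subsequence converges in $C^\infty_{\mathrm{loc}}$.

\item\label{F2} \emph{Monotonicity} \cite[Proposition 4.3.1]{Sik}. Let $K$ be a compact set in a symplectic manifold with a compatible almost complex structure. For every small $\delta>0$ there is an $\hbar>0$ with the following property. A non-constant compact connected holomorphic curve through $x\in K$, whose boundary avoids the ball $B_\delta(x)$, has area at least $\hbar$ in that ball.

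\item\label{F3} \emph{Riemann--Roch} \cite[Theorem C.1.10]{MS}. A real Cauchy--Riemann operator on a bundle pair of Maslov index $\mu$ is Fredholm from $W^{1,p}$ to $L^p$, of index $n+\mu$.

\item\label{F4} \emph{Orientations} \cite[Theorem 1.1]{Geo}; see also \cite[Chapter 8]{FOOO}. A loop of real Cauchy--Riemann operators on a loop of bundle pairs has trivial determinant line bundle, provided the totally real bundle over $\S^1\times\partial\D$ has $w_1=w_2=0$.
\end{enumerate}

\subsection{The space of leafwise discs}

A \defin{disc of level} $r\in I$ is a continuous map $u\colon(\D,\partial\D)\to(F_r,L_r)$. We write its boundary as $(r,c)$, with $c\colon\partial\D\to L$.

\begin{lemma}\label{lem:chart}
Let $u$ be a smooth disc with boundary $(\bar r,c)$. For $r\in I$ near $\bar r$ there is a smooth family of discs $u_r$ with boundary $(r,c)$ and $u_{\bar r}=u$. The map
\[
  (r,\xi)\longmapsto\exp_{u_r}\xi ,
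\]
where $\xi$ is a section of $u_r^*T\cF$ with boundary values in $\Lambda$, is a homeomorphism from a $C^0$-neighborhood of $(\bar r,0)$ onto a $C^0$-neighborhood of $u$ in the set of discs of all levels.
\end{lemma}

\begin{proof}
Trivialize $u^*(T\cF^\perp)$. The Riemannian exponential map sends a neighborhood of $\D\times\{0\}$ in $\D\times\R^q$ to $M$, and pulls $\cF$ back to a foliation transverse to the fibers $\R^q$, with $\D\times\{0\}$ as a leaf. Since $\D$ is compact and simply connected, the nearby leaves are graphs over $\D$. They give a smooth family of leafwise maps $w_y\colon\D\to M$, for small $y\in\R^q$, such that $w_0=u$ and each $y\mapsto w_y(z)$ is transverse to $\cF$.

By the inverse function theorem, a map $w$ that is defined on $\D$ or $\partial\D$ and is $C^0$-close to $u$ can be written uniquely as
\[
  w(z)=\exp_{w_{y(z)}(z)}\eta(z)
\]
with $y$ and $\eta$ small. The submersion $(z,y,\eta)\mapsto\exp_{w_y(z)}\eta$ pulls $\cF$ back to the foliation $\{y=\mathrm{const}\}$. Hence $w$ is leafwise if and only if $y(z)$ is constant.

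For the loops $w=(r,c)$ this yields constants $y(r)$ and vector fields $\eta_r$ over $\partial\D$, which are smooth in $r$ and vanish for $r=\bar r$. Extend $\eta_r$ over $\D$ keeping these two properties, and set $u_r=\exp_{w_{y(r)}}\eta_r$.

Now let $w$ be any disc of level $r$ close to $u$. A short path in $L_r$ joins $w(1)$ to $u_r(1)$, so the constant attached to $w$ is $y(r)$. Thus $w(z)$ and $u_r(z)$ are nearby points of one plaque for every $z$, and $w=\exp_{u_r}\xi$ for a unique small $\xi$, which depends continuously on $w$. Finally, as $L_r$ is totally geodesic, a map of this form has boundary on $L_r$ exactly when $\xi$ has boundary values in $\Lambda$.
\end{proof}

Parallel transport in $r$ identifies the bundle pair $(u_r^*T\cF,u_r^*\Lambda)$ with that of $u$. Taking $\xi$ of class $W^{1,p}$, we obtain charts on an open subset of the space of $W^{1,p}$-discs, and this subset contains all smooth discs. The transition maps have the form $(r,\xi)\mapsto\bigl(r,h(r,\cdot,\xi(\cdot))\bigr)$ with $h$ smooth, so they are smooth. We get a Banach manifold whose boundary consists of the levels $r_0$ and $1$. Let $\cB$ be its connected component containing the \defin{Bishop discs}
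\[
  b_x(z)=(\rho z,x,\rho^2)\in W\times\R,\qquad x\in S .
\]
Like the $b_x$, every disc in $\cB$ has Maslov index $2$ and boundary in the class $\gamma$.

With $z=s+it$, the expression $\delbar u=\partial_su+J\partial_tu$ defines a section of the bundle over $\cB$ with fibers $L^p(u^*T\cF)$. It is smooth, because in a chart it is affine in the first derivatives of $\xi$, with coefficients smooth in $(r,z,\xi)$. On a fixed level it is the usual Cauchy--Riemann section of $(F_r,L_r)$. Its derivative $D_u$ in the $\xi$-direction at a zero $u$ is therefore a real Cauchy--Riemann operator, of index $n+2$ by \ref{F3}.

\section{The moduli space of centered discs}

Define a smooth map $G\colon\cB\to\C\times\S^1$ and a subset $\cM\subset\cB$ by
\begin{gather*}
  G(u)=\Bigl(\frac1{2\pi}\int_0^{2\pi}\theta\bigl(u(e^{i\phi})\bigr)\,d\phi,\ \theta\bigl(u(1)\bigr)\Bigr),\\
  \cM=\{u\in\cB : \delbar u=0,\ G(u)=(0,1)\}.
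\end{gather*}
The discs in $\cM$ are smooth by \ref{F1}. They are non-constant, so they have positive area.

\subsection{The Bishop discs}

\begin{lemma}\label{lem:bishop}
If $r_0$ is small enough, the discs of level $r_0$ in $\cM$ are exactly the $b_x$. Each $D_{b_x}$ is surjective, and so is the restriction of $dG$ to its kernel.
\end{lemma}

\begin{proof}
Fix a compact neighborhood $K$ of $\{0\}\times S$ in the interior of $W$. A disc $u\in\cM$ of level $r_0$ has area $2\pi\rho^2$ by Lemma~\ref{lem:area} below, which holds for every choice of $r_0$. If $u$ leaves $K\times\{\rho^2\}$, it meets $\partial K\times\{\rho^2\}$. For small $\rho$, \ref{F2} then bounds its area from below by a constant that depends only on $K\subset W$ and $J_0$. We choose $r_0$ so small that this is impossible.

Thus $u=(u',u'',\rho^2)$ lies in the model. The disc $u''$ in $T^*S$ has boundary on the zero section, so it has zero area and is constant. The map $u'/\rho$ is a holomorphic self-map of $\D$ that preserves $\partial\D$ and has degree one there, hence a Möbius transformation. By the mean value property, $G(u)=(0,1)$ says that it fixes $0$ and $1$. So $u$ is a Bishop disc. Conversely, every $b_x$ lies in $\cM$.

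The operator $D_{b_x}$ is the standard $\delbar$ on $\C\oplus(T_xS\otimes\C)$, with boundary condition $iz\R\oplus T_xS$. By Fourier expansion its kernel consists of the sections
\[
  \xi(z)=\bigl(\rho\,(\alpha+i\kappa z-\bar\alpha z^2),\ \dot x\bigr),\qquad \alpha\in\C,\ \kappa\in\R,\ \dot x\in T_xS .
\]
This space has dimension $n+2$, so $D_{b_x}$ is onto. Moreover $dG(\xi)=(\alpha,\ i\kappa+\alpha-\bar\alpha)$, and this map has rank three.
\end{proof}

\subsection{Areas}

Write $\omega(u)=\int u^*\omega$. For discs of level $r$, this number is invariant under homotopies in $(F_r,L_r)$. The next lemma is the only place where strongness is used.

\begin{lemma}\label{lem:area}
There is a smooth function $a\colon I\to\R$ with $a(r_0)=2\pi\rho^2$ such that every $u\in\cB$ of level $r$ has area $a(r)$.
\end{lemma}

\begin{proof}
Let $\beta_r$ be the restriction of $\Omega(\partial_r,\cdot)$ to $L_r$. Cartan's formula and \eqref{eq:strong} give
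\[
  d\beta_r=\frac{d}{dr}\bigl(\Omega|_{L_r}\bigr)-d\Omega(\partial_r,\cdot,\cdot)|_{L_r}=0 .
\]
We may therefore define $a$ by $a'(r)=\int_\gamma\beta_r$ and $a(r_0)=2\pi\rho^2$. For a family $u_r$ in $\cB$ as in Lemma~\ref{lem:chart}, the same two facts give
\[
  \frac{d}{dr}\,\omega(u_r)=\int_\D d\Omega(\partial_ru_r,\partial_su_r,\partial_tu_r)\,ds\,dt+\int_c\beta_r=a'(r).
\]
Since $\omega(\exp_{u_r}\xi)=\omega(u_r)$, the difference $\omega(u)-a(r)$ is locally constant on $\cB$. It vanishes at the Bishop discs, hence everywhere.
\end{proof}

\begin{lemma}\label{lem:periods}
Let $r\in I$. The kernel of $\pi_1(L_r)\to\pi_1(F_r)$ is contained in $\langle\gamma\rangle$. If $\cB$ contains a disc of level $r$, then all piecewise smooth discs of level $r$ and spheres in $F_r$ have area in $a(r)\Z$.
\end{lemma}

\begin{proof}
Up to homotopy a sphere is a disc with constant boundary, so it suffices to consider a smooth disc $w$ of level $r$. Suppose first that $r<1$. By \ref{V4}, the boundary of $w$ represents some power $\gamma^m$. If $u\in\cB$ has level $r$, then $w$, a homotopy in $L_r$, and $|m|$ suitably oriented copies of $u$ form a sphere of area $\omega(w)-m\,a(r)$. This is zero by \ref{V3}.

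For $r=1$ we may take $u$ smooth, and use Lemma~\ref{lem:chart} to deform $w$ and $u$ to levels $r'<1$. Their boundary loops in $L$ do not change. So the boundary of $w$ again represents some $\gamma^m$, and $\omega(w_{r'})=m\,a(r')$. Now let $r'\to1$.
\end{proof}

\subsection{Compactness}

\begin{proposition}\label{prop:compact}
The set $\cM$ is compact.
\end{proposition}

\begin{proof}
In a foliation chart, a leafwise holomorphic map has a constant transverse coordinate $y$, and is an ordinary $J(\cdot,y)$-holomorphic map to $\R^{2n}$. Near $P$, a change of leafwise coordinates depending smoothly on $r$ turns $L_r$ into $\R^n$. Since $M$ and $I$ are compact, the Arzelà--Ascoli theorem and \ref{F1} give:
\begin{itemize}
\item[$(*)$] a sequence of leafwise holomorphic maps with bounded gradients, and with boundary (if any) on Lagrangians $L_{r_k}$, $r_k\in I$, has a $C^\infty_{\mathrm{loc}}$-convergent subsequence.
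\end{itemize}
A smooth limit of discs in $\cM$ is again in $\cM$, so we only have to bound gradients. Suppose that $u_k\in\cM$ has level $r_k$, and that the maximum $R_k$ of $|\partial_su_k|$ tends to infinity. We may assume that it is attained at points $z_k\to z_*$. The areas $a_k=a(r_k)$ are positive and bounded, by Lemma~\ref{lem:area}. Put
\[
  \Delta_k(\tau)=\{z\in\D : |z-z_k|\le\tau\},\qquad
  E_k(\tau)=\int_{\Delta_k(\tau)}u_k^*\omega=\int_{\Delta_k(\tau)}|\partial_su_k|^2 .
\]

\emph{Step 1: some energy concentrates.} Take a holomorphic coordinate near $z_*$, straightening $\partial\D$ if $z_*\in\partial\D$, and dilate it by the factor $R_k$ about $z_k$. The rescaled maps have bounded gradients, and their gradients at the center of dilation stay away from zero. For a subsequence, and up to bounded translations, their domains exhaust the plane or a half-plane. By $(*)$, a further subsequence converges smoothly near the center, to a map with non-zero derivative there. Hence, for some $\varepsilon_0>0$,
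\begin{equation}\label{eq:some}
  E_k(1/R_k)\ge\varepsilon_0 .
\end{equation}

\emph{Step 2: all the energy concentrates.} Let $\ell_k(\tau)$ be the length of $u_k$ along the curve $\{z\in\D:|z-z_k|=\tau\}$. As $u_k$ is conformal, the Cauchy--Schwarz inequality gives $\ell_k(\tau)^2\le2\pi\tau E_k'(\tau)$. Dividing by $\tau$ and integrating, we find $\tau_k\in[R_k^{-1},R_k^{-1/2}]$ with
\[
  \ell_k(\tau_k)^2\le\frac{4\pi a_k}{\log R_k}\longrightarrow0 .
\]
Such radii form a set of positive measure, so we may assume that the curve is either a circle in the interior of $\D$ or an arc with two endpoints on $\partial\D$. In the second case we close up its image by a path in $L_{r_k}$ of length $O(\ell_k(\tau_k))$, which is possible because $P\cong I\times L$ is compact and embedded.

In both cases we have a loop in $F_{r_k}$ whose length tends to zero. For large $k$ it lies in one plaque of a fixed finite atlas, where the cone over it has area $O(\ell_k(\tau_k)^2)$. Gluing this cone to $u_k|_{\Delta_k(\tau_k)}$ produces a sphere in $F_{r_k}$ or a disc of level $r_k$. By Lemma~\ref{lem:periods},
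\[
  E_k(\tau_k)=m_ka_k+o(1),\qquad m_k\in\Z .
\]
Now \eqref{eq:some} forces $m_k\ge1$ for large $k$. Since the total energy of $u_k$ is $a_k$, its energy outside $\Delta_k(\tau_k)$ tends to zero.

\emph{Step 3: the center of mass.} Let $A\subset\partial\D$ be a closed arc of length $3\pi/2$ whose convex hull $H$ misses $z_*$, and put $f_k=\theta\circ u_k\colon\D\to\C$. By Step 2, $df_k\to0$ in $L^2(H)$. The Poincaré and trace inequalities provide constants $c_k$ with $f_k-c_k\to0$ in $L^2(A)$. Since $|f_k|=1$ on $\partial\D$, we get $|c_k|\to1$ and
\[
  \Bigl|\int_0^{2\pi}f_k(e^{i\phi})\,d\phi\Bigr|\ge\frac{3\pi}2-\frac\pi2-o(1).
\]
This contradicts $G(u_k)=(0,1)$.
\end{proof}

\subsection{Filling the boundary}

\begin{proposition}\label{prop:filling}
There is a closed $(n-1)$-manifold $N$ and a continuous family of discs of level $1$ in $\cB$, parametrized by $N$, such that the evaluation map $N\times\partial\D\to L_1$ has degree one modulo $2$. If $S$ is spin, then $N$ is orientable and the degree is $\pm1$. Moreover $a(1)>0$.
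\end{proposition}

\begin{proof}
Consider smooth vector fields $v(z,\cdot)$ on $M$ that are tangent to $\cF$ and depend smoothly on $z\in\D$. For $u\in\cM$, every smooth section of $u^*T\cF$ has the form $v(\cdot,u)$, because the graph of $u$ is embedded in $\D\times M$. Smooth sections are dense in $L^p$, so finitely many $v$ span the cokernel of $D_u$, and they continue to do so near $u$. By Proposition~\ref{prop:compact}, one finite-dimensional space $V$ of such fields works for all $u\in\cM$. By the implicit function theorem with parameter $r$, the set
\[
  \{(u,v)\in\cB\times V : \delbar u=v(\cdot,u)\}
\]
is, near $\cM\times\{0\}$, a manifold of dimension $n+3+\dim V$, on which the level is a submersion to $I$. Let $U$ be a relatively compact open neighborhood of $\cM\times\{0\}$ in this manifold, so small that all its discs have positive area. The manifold boundary of $U$ consists of its levels $U_{r_0}$ and $U_1$. Define
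\[
  \Pi(u,v)=(v,G(u))\in V\times\C\times\S^1,\qquad o=(0,0,1).
\]
Then $\Pi^{-1}(o)=\cM\times\{0\}$. The compact set $\Pi(\overline U\setminus U)$ misses $o$, so $\Pi|_U$ is proper over a small ball $O$ around $o$.

By Lemma~\ref{lem:bishop}, $o$ is a regular value of $\Pi|_{U_{r_0}}$, and the fiber is the family $\{b_x\}\cong S$. After shrinking $O$, the map $\Pi|_{U_{r_0}}$ is thus a proper submersion over $O$, hence a trivial bundle with fiber $S$. By Sard's theorem, some $o'\in O$ is a regular value of both $\Pi|_U$ and $\Pi|_{U_1}$. Then $Y=U\cap\Pi^{-1}(o')$ is a compact $n$-manifold with boundary $N_0\sqcup N$, where $N\subset U_1$ and $N_0\subset U_{r_0}$ is isotopic to the Bishop family. Consider
\[
  Y\times\partial\D\longrightarrow P\longrightarrow L ,
\]
where the first map is evaluation and the second is the projection. On $N_0\times\partial\D$ this is homotopic to the diffeomorphism $(b_x,z)\mapsto(z,x)$. By cobordism invariance, its degree on $N\times\partial\D$ is one modulo $2$, and is $\pm1$ if $Y$ is oriented. In particular $N\neq\emptyset$, so $a(1)>0$ by the choice of $U$.

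Suppose finally that $S$ is spin. As $Y$ is a regular fiber of $\Pi$, it suffices to orient $U$. The tangent space at $(u,v)$ to a level of $U$ is the kernel of a surjective operator $(\xi,\dot v)\mapsto D_{u,v}\xi-\dot v(\cdot,u)$, where $D_{u,v}$ is a real Cauchy--Riemann operator on $(u^*T\cF,u^*\Lambda)$. So the top exterior power of $TU$ is isomorphic to the determinant bundle of the family $D_{u,v}$. Along a loop in $U$, this line bundle depends only on the homotopy class of the associated map $\S^1\times(\D,\partial\D)\to(M,P)$, because real Cauchy--Riemann operators on a bundle pair form a convex set. We may thus take this map smooth. Since $\Lambda$ is the pull-back of $\R\oplus TS$, the line bundle is trivial by \ref{F4}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

(a) By Proposition~\ref{prop:filling}, $\cB$ contains a disc of level $1$, which we may take smooth, and its area is positive. Its boundary is homotopic in $L_1$ to $\iota(\S^1_1\times\{x\})$, suitably oriented. Attaching the homotopy does not change the area. If $n\ge2$, general position makes the resulting disc an immersion while fixing its boundary. If $n=1$, the circle is simple and null-homotopic in the surface $F_1$, so it bounds an embedded disc \cite[Theorem 1.7]{Eps}, which we orient by $\omega$.

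\smallskip

(b) The map $N\times\partial\D\to L_1$ sends the fundamental class to $\pm[L_1]$, with the stated coefficients, and it extends to a map $N\times\D\to F_1$.

\smallskip

(c) Here $S$ is a circle, hence spin. By (a) and Lemma~\ref{lem:periods}, the image of $\pi_1(L_1)$ in $\pi_1(F_1)$ is $\Z^2/\langle\gamma\rangle\cong\Z$. Let $\widehat F\to F_1$ be the covering with this fundamental group, let $\sigma$ be a generator of the group, and let $j\colon L_1\to\widehat F$ lift the inclusion. Each disc $u$ of the family $N$ has a unique lift with boundary $j\circ u|_{\partial\D}$. So the argument for (b) gives $j_*[L_1]=0$ in $H_2(\widehat F;\Z)$.

On $L_1\cong\S^1\times S$ define $g(z,x)=j(1,x)$. This map factors through a circle and agrees with $j$ on $\pi_1$. The only obstruction to a homotopy between $j$ and $g$ therefore lies in the cohomology group with local coefficients
\[
  H^2(L_1;\pi_2\widehat F)\cong\pi_2\widehat F/(\sigma-1)\pi_2\widehat F ,
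\]
and its Hurewicz image is $j_*[L_1]-g_*[L_1]=0$. The universal cover $\widetilde F\to\widehat F$ is infinite cyclic, so there is an exact sequence \cite{Mil}
\[
  H_2(\widetilde F;\Z)\xrightarrow{\ \sigma-1\ }H_2(\widetilde F;\Z)\longrightarrow H_2(\widehat F;\Z).
\]
Since $H_2(\widetilde F;\Z)=\pi_2\widehat F$, the Hurewicz map is injective on the quotient above. The obstruction vanishes, and projecting the homotopy to $F_1$ proves (c). \qed

\begin{thebibliography}{FOOO09}

\bibitem[Alb18]{Alb} D.~Alboresi, Ph.D. thesis, Utrecht University, 2018.

\bibitem[Cou50]{Cou} R.~Courant, \emph{Dirichlet's principle, conformal mapping, and minimal surfaces}, Interscience, 1950.

\bibitem[dPP15]{dPP} Á.~del Pino and F.~Presas, \emph{The foliated Weinstein conjecture}, arXiv:1509.05268.

\bibitem[Eps66]{Eps} D.~B.~A.~Epstein, \emph{Curves on $2$-manifolds and isotopies}, Acta Math. \textbf{115} (1966), 83--107.

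\bibitem[FOOO09]{FOOO} K.~Fukaya, Y.-G.~Oh, H.~Ohta and K.~Ono, \emph{Lagrangian intersection Floer theory: anomaly and obstruction, Part II}, AMS/International Press, 2009.

\bibitem[Geo13]{Geo} P.~Georgieva, \emph{The orientability problem in open Gromov--Witten theory}, Geom. Topol. \textbf{17} (2013), 2485--2512.

\bibitem[GNT24]{GNT} F.~Gironella, K.~Niederkrüger and L.~Toussaint, \emph{Vanishing cycles of symplectic foliations}, arXiv:2410.07090.

\bibitem[Gro85]{Gro} M.~Gromov, \emph{Pseudo holomorphic curves in symplectic manifolds}, Invent. Math. \textbf{82} (1985), 307--347.

\bibitem[Her70]{Her} J.~Hersch, \emph{Quatre propriétés isopérimétriques de membranes sphériques homogènes}, C. R. Acad. Sci. Paris Sér. A-B \textbf{270} (1970), A1645--A1648.

\bibitem[LT96]{LT} J.~Li and G.~Tian, \emph{Virtual moduli cycles and Gromov--Witten invariants of general symplectic manifolds}, arXiv:alg-geom/9608032.

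\bibitem[Mei17]{Mei} G.~Meigniez, \emph{Regularization and minimization of codimension-one Haefliger structures}, J. Differential Geom. \textbf{107} (2017), 157--202.

\bibitem[Mil68]{Mil} J.~Milnor, \emph{Infinite cyclic coverings}, Conference on the Topology of Manifolds, Prindle, Weber \& Schmidt, 1968, 115--133.

\bibitem[MS12]{MS} D.~McDuff and D.~Salamon, \emph{$J$-holomorphic curves and symplectic topology}, 2nd ed., AMS Colloquium Publications 52, 2012.

\bibitem[Nie06]{Nie} K.~Niederkrüger, \emph{The plastikstufe -- a generalization of the overtwisted disk to higher dimensions}, Algebr. Geom. Topol. \textbf{6} (2006), 2473--2508.

\bibitem[Nov65]{Nov} S.~P.~Novikov, \emph{The topology of foliations}, Trudy Moskov. Mat. Obshch. \textbf{14} (1965), 248--278.

\bibitem[Sik94]{Sik} J.-C.~Sikorav, \emph{Some properties of holomorphic curves in almost complex manifolds}, Holomorphic curves in symplectic geometry, Progr. Math. 117, Birkhäuser, 1994, 165--189.

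\bibitem[Ven19]{Ven} S.~Venugopalan, \emph{Novikov's theorem in higher dimensions?}, arXiv:1907.05876.

\end{thebibliography}

\end{document}
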